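\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,upgreek,hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\G}{\mathsf{G}}
\newcommand{\hG}{\hat{\mathsf{G}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\Tr}{\mathbb{T}\mathrm{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tref}{\uptau_{\pi}^{\mathrm{ref}}}
\newcommand{\Lref}{\Lambda_{\pi}^{\mathrm{ref}}}
\newcommand{\act}{\triangleright}

\begin{document}

\title[Real categorical characters]{A short proof of Young's theorem on Real categorical characters}
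\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young proved that the categorical character of a Real representation of a finite categorical group is a vector bundle on an unoriented loop groupoid, twisted by an explicit transgression of the associator. We derive this theorem from a commutation relation and a rule for moving brackets. The transgressed cocycle is a product of at most seven factors, and the proof moves brackets once for each factor. We also recover the equivariance of Real $2$-characters and give one short argument for both of Young's induction theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi: \hG \rightarrow \mathbb{Z}_2 = \{\pm 1\}$ be a homomorphism of finite groups with kernel $\G$. In a Real $2$-representation $\rho$ of $\G$, elements of $\G$ act covariantly on a linear category and the other elements of $\hG$ act contravariantly. If the action is associative only up to a $3$-cocycle $\ha$, then $\rho$ is called $\ha$-twisted; these are the linear Real representations of the categorical group defined by $\ha$. Extending the character theory of Ganter--Kapranov \cite{GK}, Bartlett \cite{Ba} and Ganter--Usher \cite{GU}, Young \cite{Yo} attached to $\rho$ its Real categorical character. This consists of the spaces $\Tr_{\rho}(g)$ of natural transformations $1 \Rightarrow \rho(g)$ and of linear maps
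\[
\beta_{g,\omega} : \Tr_{\rho}(g) \rightarrow \Tr_{\rho}(\omega g^{\pi(\omega)} \omega^{-1}), \qquad g \in \G, \; \omega \in \hG .
\]
The central result of the theory, \cite[Theorem 5.4]{Yo}, is that these maps compose projectively, with multiplier the reflection twisted transgression $\tref(\ha)$. The purpose of this paper is to give a short proof of this result. We obtain it as Theorem \ref{thm:main}, with the same hypotheses, the same maps $\beta_{g,\omega}$ and the same cocycle.

In \cite{Yo} the map $\beta_{g,\omega}$ surrounds an element $\phi \in \Tr_{\rho}(g)$ with a closed string labelled by $\omega$, and the theorem is proved by fusing two nested strings. There are separate cases according to the degrees of the two labels. One case passes through about a dozen string diagrams; the others are obtained by adapting this calculation or the one in \cite{GU}. Our approach is to cut the strings open before composing. We define products of group elements with $2$-morphisms and observe that $\beta_{g,\omega}(\phi)$ is the only solution of
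\[
\beta_{g,\omega}(\phi) \cdot \omega =
\begin{cases}
\omega \cdot \phi & \text{if } \pi(\omega) = 1, \\
\omega \cdot (g^{-1} \cdot \phi) & \text{if } \pi(\omega) = -1.
\end{cases}
\]
The functor $\rho(\omega^{-1})$ does not occur in this equation, and neither do the cup and cap which close the string. In each triple product that we meet, moving the brackets produces one value of $\ha$. The theorem follows by commuting $\phi$ past two group elements.

Several of the ideas have precedents. Describing a conjugation action by a commutation relation is familiar from the Miyashita--Ulbrich action for strongly graded rings \cite{Ul} and from Turaev's crossed algebras \cite{Tu}. Products which are associative up to a $3$-cocycle are the quasialgebras of Albuquerque--Majid \cite{AM}. The closest earlier calculation is in \cite[\S 3.2]{GU}, where the three factors of Willerton's transgression \cite{Wi} appear as three associators in the inertia groupoid of a categorical group. Our contribution is to carry out such a calculation on the character itself, in a form which accounts for contravariance and loop reflection. Among later works, Rumynin--Young \cite[Proposition 7.1]{RY} describe Real categorical characters of crossed modules as functors on a crossed module in groupoids, a statement which does not involve the cocycle $\tref(\ha)$. The character theories of Huang--Xu--Zhang \cite{HXZ} and Ponto--Wheeler \cite{PW} concern covariant actions.

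Section \ref{sec:background} fixes the definitions. Section \ref{sec:characters} contains the proof of the main theorem and deduces the equivariance of Real $2$-characters. Section \ref{sec:induction} is an application: we recover the formulas of \cite[\S 7]{Yo} for Real and hyperbolic $2$-induction. From \cite{Yo} we use only definitions and constructions.

\section{Background material}
\label{sec:background}

\subsection{Duality involutions}
\label{sec:duality}

Fix a field $k$ and a $k$-linear $2$-category $\mathcal{V}$ with strict duality involution \cite{Sh}. The latter is a strict $k$-linear $2$-functor $(-)^{\circ}$ which squares to the identity, preserves the direction of $1$-morphisms and reverses that of $2$-morphisms. The basic example is the passage from a linear category to its opposite. A left superscript $\epsilon \in \mathbb{Z}_2$ means that $(-)^{\circ}$ is applied if $\epsilon = -1$. We write $\circ_0$ for horizontal and $\circ$ for vertical composition.

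Let $V$ be an object of $\mathcal{V}$. A $1$-morphism ${}^{\epsilon}V \rightarrow V$, or a $2$-morphism between two such, is said to have degree $\epsilon$. For $x$ of degree $\epsilon$ and $y$ of either degree, put
\[
x * y = x \circ_0 {}^{\epsilon}y .
\]
We use this notation when at most one factor is a $2$-morphism. The product $*$ is strictly associative with unit $1_V$. For a $1$-morphism $f$, both $- * f$ and $f * -$ are $k$-linear functors. The first is covariant, and is fully faithful if $f$ is an equivalence. The second is covariant or contravariant according to the degree of $f$.

\subsection{Twisted loop transgression}

Let $\pi: \hG \rightarrow \mathbb{Z}_2$ be as above; we allow $\pi$ to be trivial. Call $\pi(\omega)$ the degree of $\omega$. The group $\hG$ acts on $\G$ by Real conjugation, $\omega \act g = \omega g^{\pi(\omega)} \omega^{-1}$. The action groupoid is the unoriented loop groupoid $\Lref B \hG$.

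Let $\ha \in Z^3(B \hG, k^{\times}_{\pi})$, where elements of degree $-1$ act on $k^{\times}_{\pi}$ by inversion. We abbreviate $\ha([a \vert b \vert c])$ to $\ha(a,b,c)$. As in \cite{Yo}, cochains are normalized, so that $\ha(a,b,c)=1$ if one of $a,b,c$ is the identity $e$. Given $g \in \G$ and $\omega_1, \omega_2 \in \hG$, put
\begin{equation}
\label{eq:notation}
\epsilon_i = \pi(\omega_i), \qquad g_1 = \omega_1 \act g, \qquad g_2 = \omega_2 \act g_1 .
\end{equation}
The reflection twisted transgression $\tau = \tref(\ha)$ of \cite[\S 1.6]{Yo} is
\begin{equation}
\label{eq:tau}
\tau([\omega_2 \vert \omega_1]g) = \lambda \, \frac{\ha(g_2, \omega_2, \omega_1) \, \ha(\omega_2, \omega_1, g^{\epsilon_2 \epsilon_1})}{\ha(\omega_2, g_1^{\epsilon_2}, \omega_1)},
\end{equation}
where $\lambda = 1$ if $\epsilon_2 = 1$, while for $\epsilon_2 = -1$
\begin{equation}
\label{eq:lambda}
\lambda = \frac{\ha(g_1^{-1}, \omega_1, g^{\epsilon_1})}{\ha(g_1^{-1}, g_1, \omega_1) \, \ha(\omega_1, g^{-\epsilon_1}, g^{\epsilon_1})} \; \ha(g, g^{-1}, g)^{\frac{1-\epsilon_1}{2}} .
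\end{equation}
The cochain $\tau$ is a $2$-cocycle on $\Lref B \hG$ \cite[Theorem 2.8]{NY}, and so defines a $k^{\times}$-gerbe ${}^{\tau}\Lref B \hG$. A $\tau$-twisted vector bundle over $\Lref B \hG$ is a functor from this gerbe to vector spaces under which $k^{\times}$ acts by scalars. In concrete terms, it consists of vector spaces $E_g$ and linear maps $\beta_{g,\omega}: E_g \rightarrow E_{\omega \act g}$ such that
\begin{equation}
\label{eq:bundle}
\beta_{g,e} = 1_{E_g}, \qquad
\beta_{g_1, \omega_2} \circ \beta_{g, \omega_1} = \tau([\omega_2 \vert \omega_1]g) \, \beta_{g, \omega_2 \omega_1} .
\end{equation}
These equations force each $\beta_{g,\omega}$ to be invertible.

\subsection{Twisted Real \texorpdfstring{$2$}{2}-representations and their characters}

We recall the definitions of \cite[\S\S 5.1--5.2]{Yo}.

\begin{Def}
An $\ha$-twisted Real $2$-representation of $\G$ on an object $V$ of $\mathcal{V}$ consists of equivalences $\rho(a): {}^{\pi(a)}V \rightarrow V$ and $2$-isomorphisms $\psi_{a,b}: \rho(a) * \rho(b) \Rightarrow \rho(ab)$, for $a,b \in \hG$, such that $\rho(e)$, $\psi_{e,a}$ and $\psi_{a,e}$ are identities and the $2$-isomorphisms
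\[
L_{a,b,c} = \psi_{ab,c} \circ (\psi_{a,b} * \rho(c)), \qquad
R_{a,b,c} = \psi_{a,bc} \circ (\rho(a) * \psi_{b,c}^{\pi(a)})
\]
from $\rho(a) * \rho(b) * \rho(c)$ to $\rho(abc)$ satisfy
\begin{equation}
\label{eq:axiom}
R_{a,b,c} = \ha(a,b,c) \, L_{a,b,c}.
\end{equation}
\end{Def}

Let $\Tr_{\rho}(g) = 2\Hom_{\mathcal{V}}(1_V, \rho(g))$ for $g \in \G$. Given $\phi \in \Tr_{\rho}(g)$ and $\omega \in \hG$, put $g' = \omega \act g$ and define $\xi: \rho(\omega) \Rightarrow \rho(g') * \rho(\omega)$ by
\begin{equation}
\label{eq:xi}
\psi_{g',\omega} \circ \xi =
\begin{cases}
\psi_{\omega,g} \circ (\rho(\omega) * \phi) & \text{if } \pi(\omega) = 1, \\
\psi_{\omega,g^{-1}} \circ (\rho(\omega) * \rho(g^{-1}) * \phi) \circ (\rho(\omega) * \psi_{g^{-1},g}) & \text{if } \pi(\omega) = -1.
\end{cases}
\end{equation}

\begin{Def}
The Real categorical character $\Tr(\rho)$ consists of the spaces $\Tr_{\rho}(g)$ and the linear maps $\beta_{g,\omega}: \Tr_{\rho}(g) \rightarrow \Tr_{\rho}(g')$ given by
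\begin{equation}
\label{eq:beta}
\beta_{g,\omega}(\phi) = (\rho(g') * \psi_{\omega,\omega^{-1}}) \circ (\xi * \rho(\omega^{-1})) \circ \psi_{\omega,\omega^{-1}}^{-1}.
\end{equation}
\end{Def}

This is a transcription of the two string diagrams which define $\beta_{g,\omega}$ in \cite[\S 5.2]{Yo}. Reading upwards, a cup creates strings $\omega$ and $\omega^{-1}$. The string $\omega$ absorbs the string attached to $\phi$, which is first turned around by a second cup if $\pi(\omega)=-1$. It then emits $g'$, and a cap closes the loop.

\begin{Rem}
In \cite{Yo} one is given a $2$-isomorphism $\psi_e: \rho(e) \Rightarrow 1_V$, which induces $\psi_{e,a}$ and $\psi_{a,e}$. Transporting the structure along $\psi_e$ makes $\rho(e)$, $\psi_{e,a}$ and $\psi_{a,e}$ identities and leaves $\ha$ unchanged. The character is replaced by an isomorphic one, because $\psi_e$ cancels its inverse on each internal string labelled by $e$. Our convention on units therefore loses no generality.
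\end{Rem}

\section{Real categorical characters}
\label{sec:characters}

Fix an $\ha$-twisted Real $2$-representation $\rho$ of $\G$.

\subsection{Moving brackets}

For $a,a' \in \hG$ of equal degree, write $u: a \rightarrow a'$ for a $2$-morphism $u: \rho(a) \Rightarrow \rho(a')$, invertible or not. For $b \in \hG$, define
\begin{align*}
u \cdot b &= \psi_{a',b} \circ (u * \rho(b)) \circ \psi_{a,b}^{-1} \; : \; ab \rightarrow a'b, \\
b \cdot u &=
\begin{cases}
\psi_{b,a'} \circ (\rho(b) * u) \circ \psi_{b,a}^{-1} \; : \; ba \rightarrow ba' & \text{if } \pi(b) = 1, \\
\psi_{b,a} \circ (\rho(b) * u) \circ \psi_{b,a'}^{-1} \; : \; ba' \rightarrow ba & \text{if } \pi(b) = -1.
\end{cases}
\end{align*}
Both products are linear in $u$, and $e \cdot u = u = u \cdot e$. Between two group elements a dot denotes the group law. For $\phi \in \Tr_{\rho}(g)$, put
\[
\phi^{[1]} = \phi : e \rightarrow g, \qquad \phi^{[-1]} = g^{-1} \cdot \phi : g^{-1} \rightarrow e .
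\]

\begin{Lem}
\label{lem:brackets}
Let $(x,y,z)$ be a triple in which one entry is $\phi^{[\epsilon]}$, with $\phi \in \Tr_{\rho}(g)$, and the other two lie in $\hG$. Assume that the (possibly empty) product of the entries to the left of $\phi^{[\epsilon]}$ has degree $\epsilon$. Then
\[
x \cdot (y \cdot z) = \ha(t) \; (x \cdot y) \cdot z,
\]
where $t \in \hG^3$ is obtained from $(x,y,z)$ by replacing $\phi^{[\epsilon]}$ with $g^{\epsilon}$.
\end{Lem}

\begin{proof}
Define $s \in \hG^3$ by replacing $\phi^{[\epsilon]}$ with $e$ instead. Let $w = x * y * z$, where each group element $a$ is read as $\rho(a)$. The entries to the left of $\phi^{[\epsilon]}$ reverse its direction exactly when $\epsilon = -1$. For either sign we therefore have
\[
w: \rho(s_1) * \rho(s_2) * \rho(s_3) \Longrightarrow \rho(t_1) * \rho(t_2) * \rho(t_3).
\]
Expanding the definitions gives
\[
(x \cdot y) \cdot z = L_t \circ w \circ L_s^{-1}, \qquad x \cdot (y \cdot z) = R_t \circ w \circ R_s^{-1}.
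\]
Indeed, if the bracket contains $\phi^{[\epsilon]}$, then this is functoriality of $- * \rho(z)$ or of $\rho(x) * -$. When the latter functor is contravariant it exchanges the two inner factors $\psi$ and $\psi^{-1}$, which matches the exponent in the definition of $R$. If the bracket contains two group elements $a,b$, then the equality is the interchange law for $\psi_{a,b}$ and $\phi^{[\epsilon]}$. Finally, \eqref{eq:axiom} gives $R_t = \ha(t) L_t$ and, since one entry of $s$ is $e$, also $R_s = L_s$.
\end{proof}

\subsection{The commutation relation}

\begin{Lem}
\label{lem:commute}
For $\phi \in \Tr_{\rho}(g)$ and $\omega \in \hG$, the element $\beta_{g,\omega}(\phi)$ is the unique $\phi' \in \Tr_{\rho}(\omega \act g)$ such that
\[
\phi' \cdot \omega = \omega \cdot \phi^{[\pi(\omega)]}.
\]
\end{Lem}

\begin{proof}
Put $g' = \omega \act g$. The right hand side of \eqref{eq:xi} is $\omega \cdot \phi^{[\pi(\omega)]}$, while $\phi' \cdot \omega = \psi_{g',\omega} \circ (\phi' * \rho(\omega))$. The equation in the lemma thus reads $\phi' * \rho(\omega) = \xi$. It has exactly one solution $\phi'$ because $- * \rho(\omega)$ is fully faithful. Substituting in \eqref{eq:beta} and using the interchange law, we obtain
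\[
\beta_{g,\omega}(\phi) = \phi' \circ \psi_{\omega,\omega^{-1}} \circ \psi_{\omega,\omega^{-1}}^{-1} = \phi'. \qedhere
\]
\end{proof}

\subsection{The character as a twisted vector bundle}

\begin{Thm}[{\cite[Theorem 5.4]{Yo}}]
\label{thm:main}
Let $\rho$ be an $\ha$-twisted Real $2$-representation of $\G$. Then $\Tr(\rho)$ is a $\tref(\ha)$-twisted vector bundle over $\Lref B \hG$.
\end{Thm}

\begin{proof}
We verify \eqref{eq:bundle}. Lemma \ref{lem:commute} shows that $\beta_{g,e}$ is the identity. Keep the notation \eqref{eq:notation}, let $\phi \in \Tr_{\rho}(g)$ and put $\phi_1 = \beta_{g,\omega_1}(\phi)$ and $\phi_2 = \beta_{g_1,\omega_2}(\phi_1)$. By Lemma \ref{lem:commute},
\begin{equation}
\label{eq:relations}
\phi_1 \cdot \omega_1 = \omega_1 \cdot \phi^{[\epsilon_1]}, \qquad \phi_2 \cdot \omega_2 = \omega_2 \cdot \phi_1^{[\epsilon_2]}.
\end{equation}
In the two chains of equalities below, every unlabelled step is one application of Lemma \ref{lem:brackets}.

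We first show that, with $\lambda$ as in \eqref{eq:tau},
\begin{equation}
\label{eq:reflect}
\phi_1^{[\epsilon_2]} \cdot \omega_1 = \lambda \; \omega_1 \cdot \phi^{[\epsilon_2 \epsilon_1]}.
\end{equation}
For $\epsilon_2 = 1$ this is the first relation in \eqref{eq:relations}. For $\epsilon_2 = -1$ we multiply that relation on the left by $g_1^{-1}$. Since $g_1^{-1} \omega_1 = \omega_1 g^{-\epsilon_1}$, we find
\begin{align*}
\ha(g_1^{-1}, g_1, \omega_1) \; \phi_1^{[-1]} \cdot \omega_1
&= g_1^{-1} \cdot (\phi_1 \cdot \omega_1) \\
&= g_1^{-1} \cdot (\omega_1 \cdot \phi^{[\epsilon_1]}) && \text{by \eqref{eq:relations}} \\
&= \ha(g_1^{-1}, \omega_1, g^{\epsilon_1}) \; (\omega_1 g^{-\epsilon_1}) \cdot \phi^{[\epsilon_1]} \\
&= \frac{\ha(g_1^{-1}, \omega_1, g^{\epsilon_1})}{\ha(\omega_1, g^{-\epsilon_1}, g^{\epsilon_1})} \; \omega_1 \cdot (g^{-\epsilon_1} \cdot \phi^{[\epsilon_1]}).
\end{align*}
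If $\epsilon_1 = 1$, then the last bracket is $\phi^{[-1]}$ by definition. If $\epsilon_1 = -1$, then it is $g \cdot (g^{-1} \cdot \phi)$, which equals $\ha(g,g^{-1},g) \, \phi$ by Lemma \ref{lem:brackets}. Comparison with \eqref{eq:lambda} proves \eqref{eq:reflect}.

For all values of $\epsilon_1$ and $\epsilon_2$ we now have
\begin{align*}
\phi_2 \cdot (\omega_2 \omega_1)
&= \ha(g_2, \omega_2, \omega_1) \; (\phi_2 \cdot \omega_2) \cdot \omega_1 \\
&= \ha(g_2, \omega_2, \omega_1) \; (\omega_2 \cdot \phi_1^{[\epsilon_2]}) \cdot \omega_1 && \text{by \eqref{eq:relations}} \\
&= \frac{\ha(g_2, \omega_2, \omega_1)}{\ha(\omega_2, g_1^{\epsilon_2}, \omega_1)} \; \omega_2 \cdot (\phi_1^{[\epsilon_2]} \cdot \omega_1) \\
&= \lambda \, \frac{\ha(g_2, \omega_2, \omega_1)}{\ha(\omega_2, g_1^{\epsilon_2}, \omega_1)} \; \omega_2 \cdot (\omega_1 \cdot \phi^{[\epsilon_2 \epsilon_1]}) && \text{by \eqref{eq:reflect}} \\
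&= \lambda \, \frac{\ha(g_2, \omega_2, \omega_1) \, \ha(\omega_2, \omega_1, g^{\epsilon_2 \epsilon_1})}{\ha(\omega_2, g_1^{\epsilon_2}, \omega_1)} \; (\omega_2 \omega_1) \cdot \phi^{[\epsilon_2 \epsilon_1]}.
\end{align*}
The final coefficient is \eqref{eq:tau}. The uniqueness in Lemma \ref{lem:commute} gives
\[
\phi_2 = \tau([\omega_2 \vert \omega_1]g) \, \beta_{g, \omega_2 \omega_1}(\phi). \qedhere
\]
\end{proof}

\begin{Rem}
The verification of \eqref{eq:bundle} used neither the finiteness of $\hG$ nor the cocycle identities for $\ha$ and $\tau$.
\end{Rem}

Let $D$ be the $\tau$-twisted groupoid algebra of $\Lref B \hG$, called the thickened Drinfeld double in \cite{Yo}. It has basis $[\omega]g$, with $\omega \in \hG$ and $g \in \G$, and the non-zero products of basis elements are
\[
([\omega_2] g_1)([\omega_1] g) = \tau([\omega_2 \vert \omega_1]g) \; [\omega_2 \omega_1] g, \qquad g_1 = \omega_1 \act g .
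\]
Theorem \ref{thm:main} says equivalently that $\bigoplus_{g} \Tr_{\rho}(g)$ is a $D$-module on which $[\omega]g$ acts by $\beta_{g,\omega}$. This is \cite[Corollary 5.5]{Yo}.

\subsection{Real \texorpdfstring{$2$}{2}-characters}

Suppose that the spaces $\Tr_{\rho}(g)$ are finite dimensional. The Real $2$-character of $\rho$ is the function $\chi_{\rho}(g,\omega) = \tr (\beta_{g,\omega})$ on pairs satisfying $\omega \act g = g$. For such a pair and $\sigma \in \hG$, the iterated transgression of $\ha$ takes the value
\[
c_{\sigma}(g,\omega) = \frac{\tau([\sigma \omega \sigma^{-1} \vert \sigma]g)}{\tau([\sigma \vert \omega]g)} .
\]

\begin{Cor}[{\cite[Theorem 5.6]{Yo}}]
We have $\chi_{\rho}(\sigma \act g, \sigma \omega \sigma^{-1}) = c_{\sigma}(g,\omega) \, \chi_{\rho}(g,\omega)$.
\end{Cor}

\begin{proof}
Applying \eqref{eq:bundle} to the two factorizations $(\sigma \omega \sigma^{-1}) \sigma = \sigma \omega$ gives
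\begin{equation}
\label{eq:conjugate}
\beta_{\sigma \act g, \sigma \omega \sigma^{-1}} = c_{\sigma}(g,\omega) \; \beta_{g,\sigma} \circ \beta_{g,\omega} \circ \beta_{g,\sigma}^{-1}.
\end{equation}
Now take traces.
\end{proof}

\section{Twisted Real \texorpdfstring{$2$}{2}-induction}
\label{sec:induction}

In this section $\mathcal{V}$ is the $2$-category of $k$-linear categories. Characters of induced $2$-representations were first computed by Ganter--Kapranov \cite[Theorem 7.5]{GK}. The Real versions are proved in \cite[\S 7]{Yo} by evaluating the action of stabilizers on every summand of the character. With Theorem \ref{thm:main} in hand, the summand of the trivial coset is enough. The argument is the classical one which recognizes an induced representation from a system of imprimitivity \cite[\S 7.1]{Se}.

\subsection{Induced \texorpdfstring{$2$}{2}-representations}

Let $\sK \leq \hG$ be any subgroup, graded by the restriction of $\pi$. Put $\sH = \sK \cap \G$ and $X = \hG / \sK$, and let $x_0 \in X$ be the trivial coset. Let $\rho$ be an $\ha_{\vert \sK}$-twisted Real $2$-representation of $\sH$ on a category $V$. If $\sK = \sH$, then this is an ordinary twisted $2$-representation.

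\begin{Def}
An $\ha$-twisted Real $2$-representation $(\tilde{\rho}, \tilde{\psi})$ of $\G$ on $W = \prod_{x \in X} W_x$ is induced from $\rho$ if
\begin{enumerate}[label=(\roman*)]
\item each $\tilde{\rho}(\omega)$ is a product of functors ${}^{\pi(\omega)}W_x \rightarrow W_{\omega x}$, and each $\tilde{\psi}_{\omega_2, \omega_1}$ is a product of natural isomorphisms between the corresponding factors, and
\item $W_{x_0} = V$, and the resulting action of $\sK$ on this factor is $(\rho, \psi)$.
\end{enumerate}
\end{Def}

\begin{Ex}
The constructions of \cite[\S 7]{Yo} have this form. Choose representatives $\sigma$ of the cosets in $X$, with $e$ representing $x_0$, and put $W_{\sigma x_0} = {}^{\pi(\sigma)}V$. Suppose that $\omega_i \sigma_i = \sigma_{i+1} \eta_i$ for $i=1,2$, where the $\sigma_j$ are representatives and $\eta_i \in \sK$. The factors of $\tilde{\rho}(\omega_1)$ and $\tilde{\psi}_{\omega_2,\omega_1}$ which start at $\sigma_1 x_0$ are
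\[
{}^{\pi(\sigma_2)}\rho(\eta_1)
\qquad \text{and} \qquad
\frac{\ha(\omega_2, \sigma_2, \eta_1)}{\ha(\omega_2, \omega_1, \sigma_1) \, \ha(\sigma_3, \eta_2, \eta_1)} \; {}^{\pi(\sigma_3)}\psi_{\eta_2, \eta_1}^{\pi(\sigma_3)} .
\]
Condition (ii) holds because the scalar is $1$ when all $\sigma_j$ equal $e$. This is Real $2$-induction if $\sK \not\leq \G$, ordinary $2$-induction if $\hG = \G$, and hyperbolic $2$-induction if $\sK = \G \neq \hG$. Hyperbolic $2$-induction from a subgroup $\sH \leq \G$ is the composition of the last two. Its factors are indexed by pairs $(\sigma, r)$ of representatives for $\hG / \G$ and $\G / \sH$, that is, by the cosets $\sigma r \sH$. It therefore satisfies (i) and (ii) with $\sK = \sH$.
\end{Ex}

\subsection{Induced Real categorical and \texorpdfstring{$2$}{2}-characters}

Let $D_{\sK} \subset D$ be the span of the $[\eta]h$ with $\eta \in \sK$ and $h \in \sH$. This is the twisted groupoid algebra of $\Lref B \sK$, which is the ordinary loop groupoid $\Lambda B \sH$ when $\sK = \sH$. Induction of twisted vector bundles along $\Lref B \sK \rightarrow \Lref B \hG$ is the functor $\Ind = D \otimes_{D_{\sK}} -$.

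\begin{Thm}[{\textit{cf.} \cite[Theorems 7.3, 7.6, 7.7 and 7.9]{Yo}}]
If $\tilde{\rho}$ is induced from $\rho$, then there is a canonical isomorphism
\[
\Ind \Tr(\rho) \xrightarrow{\sim} \Tr(\tilde{\rho})
\]
of $\tref(\ha)$-twisted vector bundles. If the spaces $\Tr_{\rho}(h)$ are finite dimensional, then
\begin{equation}
\label{eq:induced}
\chi_{\tilde{\rho}}(g,\omega) = \sum_{\substack{\sK \sigma \in \sK \backslash \hG \\ \sigma g \sigma^{-1}, \, \sigma \omega \sigma^{-1} \in \sK}} c_{\sigma}(g,\omega)^{-1} \, \chi_{\rho}(\sigma \act g, \sigma \omega \sigma^{-1}),
\end{equation}
and each summand depends only on the coset $\sK \sigma$.
\end{Thm}

\begin{proof}
We begin by decomposing $\Tr_{\tilde{\rho}}(g)$. Let $\phi \in \Tr_{\tilde{\rho}}(g)$ and $x \in X$. For objects $w, w'$ of $W$ with $w_x = w'_x$, apply naturality of $\phi$ to the morphism $w \rightarrow w'$ which is the identity at $x$ and zero elsewhere. We find that the $x$-component of $\phi_w$ vanishes if $g x \neq x$, and depends only on $w_x$ if $g x = x$. Hence
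\[
\Tr_{\tilde{\rho}}(g) = \bigoplus_{x \in X^g} T(g,x),
\]
where $T(g,x)$ is the space of natural transformations from $1_{W_x}$ to the factor of $\tilde{\rho}(g)$ at $x$.

Let $\tilde{\beta}$ denote the maps \eqref{eq:beta} for $\tilde{\rho}$. Suppose that a natural transformation between functors to $W$ vanishes outside the factor $W_x$. Vertical composition and $- * \tilde{\rho}(a)$ preserve this property, while $\tilde{\rho}(a) * -$ replaces $x$ with $ax$. By \eqref{eq:xi} and \eqref{eq:beta}, the map $\tilde{\beta}_{g,\omega}$ is therefore a direct sum of maps
\begin{equation}
\label{eq:summand}
T(g,x) \rightarrow T(\omega \act g, \omega x), \qquad x \in X^g .
\end{equation}
These are isomorphisms, since $\tilde{\beta}_{g,\omega}$ is invertible by Theorem \ref{thm:main}. For $h \in \sH$ and $\eta \in \sK$, condition (ii) shows that $T(h,x_0) = \Tr_{\rho}(h)$ and that $\tilde{\beta}_{h,\eta}$ restricts to $\beta_{h,\eta}$ on this summand.

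The inclusions $\Tr_{\rho}(h) \subset \Tr_{\tilde{\rho}}(h)$ are thus $D_{\sK}$-linear and extend to a $D$-linear map
\[
\Phi: \Ind \Tr(\rho) \rightarrow \Tr(\tilde{\rho}), \qquad [\sigma]h \otimes \phi \mapsto \tilde{\beta}_{h,\sigma}(\phi).
\]
The fibre of the source over $g$ is spanned by the subspaces $[\sigma]h \otimes \Tr_{\rho}(h)$, where $\sigma$ runs over those representatives of $\hG / \sK$ for which $h = \sigma^{-1} \act g$ lies in $\sH$. This condition says that $\sigma x_0 \in X^g$. By \eqref{eq:summand}, $\Phi$ maps the subspace labelled by $\sigma$ isomorphically onto $T(g, \sigma x_0)$. Hence $\Phi$ is bijective.

If $\omega \act g = g$, then only the summands $T(g,x)$ with $\omega x = x$ contribute to the trace of $\tilde{\beta}_{g,\omega}$. Write such a point as $x = \sigma^{-1} x_0$; the cosets $\sK \sigma$ which arise are those in \eqref{eq:induced}. The map $\tilde{\beta}_{g,\sigma}$ identifies $T(g,x)$ with $\Tr_{\rho}(\sigma \act g)$. Equation \eqref{eq:conjugate} for $\tilde{\rho}$ then shows that the trace of $\tilde{\beta}_{g,\omega}$ on $T(g,x)$ is the summand of \eqref{eq:induced} labelled by $\sigma$.
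\end{proof}

When $\vert \sK \vert$ is invertible in $k$, the sum over cosets in \eqref{eq:induced} is $\vert \sK \vert^{-1}$ times the corresponding sum over $\sigma \in \hG$. This gives the formulas of \cite{Yo}, with coefficient $\frac{1}{2 \vert \sH \vert}$ for Real $2$-induction and $\frac{1}{\vert \sH \vert}$ for hyperbolic $2$-induction.

\end{document}
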